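\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{remarks}[theo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1 \,|\, #2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\AdS}{AdS}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[AdS representations with a gap at one time]
{AdS representations with a gap at one time are Quasi-Fuchsian}
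\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'erigot proved that the Anosov representations of a cocompact lattice $\Gamma$ of $\SO(1,n)$ into $\SO(2,n)$ are quasi-Fuchsian. The Anosov condition asks that the ratio $\sigma_1/\sigma_2$ of the two largest singular values of the flat parallel transport along geodesics grow exponentially with time. We show that it is enough to have $\sigma_1>\sigma_2$ at \emph{one} time $T>0$, and that $\Gamma\backslash\HH^n$ can be replaced by any closed Riemannian $n$-manifold. The gap at time $T$ bounds the growth rate from below, with the optimal constant. We also prove that a representation of the fundamental group of a closed aspherical $n$-manifold is quasi-Fuchsian as soon as $\sigma_1/\sigma_2$ tends to infinity, at whatever speed. This last result extends to irreducible representations into $\OO(q,n)$, $q<n$. The main tool is the topology of the space of photons of the Einstein universe.
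\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, and let $\RR^{2,n}$ be $\RR^{n+2}$ with a scalar product having two negative and $n$ positive directions. Its isotropic lines form the Einstein universe $\Ein_n$, the boundary of the projective model of anti-de Sitter space $\AdS_{n+1}$. A subset of $\Ein_n$ is \emph{acausal} if its points have representatives with pairwise negative products. We call a representation $\rho:\Gamma\to\OO(2,n)$ \emph{quasi-Fuchsian} if it has finite kernel and discrete image, and preserves an acausal topological $(n-1)$-sphere. For $n=2$ the scalar product is isometric to its opposite, and we allow the sphere to be acausal for either of the two. The model is the \emph{Fuchsian} representation $\Gamma\subset\SO_0(1,n)\subset\SO_0(2,n)$ of a torsion free cocompact lattice. M\'erigot \cite{Me} proved that, for such a lattice, every representation which is Anosov in the sense of Labourie \cite{La}, with boundary map in the Einstein universe, is quasi-Fuchsian.

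The Anosov hypothesis can be expressed as follows. Let $X$ be the space of negative definite planes of $\RR^{2,n}$, that is, of timelike geodesics of $\AdS_{n+1}$. Changing the sign of the scalar product on a plane $x\in X$ gives a Euclidean norm $|\cdot|_x$. Let $\sigma_1\geq\sigma_2\geq\cdots$ be the singular values of the identity map from $|\cdot|_x$ to $|\cdot|_y$, and define the \emph{gap}
\[ \alpha(x,y)=\log(\sigma_1/\sigma_2)\geq 0 .\]
Any representation $\rho$ of the lattice admits continuous equivariant maps $f:\HH^n\to X$. Such a map is a metric on the flat bundle of $\rho$, and $\alpha(f(a),f(b))$ is the gap of the parallel transport from $a$ to $b$. The representation is Anosov if and only if, for some $c,C>0$,
\begin{equation}\label{eq.anosov}
\alpha(f(a),f(b))\geq c\,d(a,b)-C\qquad\text{for all }a,b
\end{equation}
(see \cite{KLP2,BPS}).

M\'erigot's theorem has since been completed in several directions.

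-- Barbot proved the converse, and the joint paper \cite{BM} allows more general groups. Barbot \cite{Ba} then showed that quasi-Fuchsian representations fill connected components of the representation space. He also characterized them, among discrete and faithful representations, by the vanishing of a bounded Euler class.

-- Danciger, Gu\'eritaud and Kassel \cite{DGK} extended the equivalence to hyperbolic groups and to all signatures, through the notion of $\HH^{p,q}$-convex cocompactness. Beyrer and Kassel \cite{BK} extended Barbot's theorem on components to that setting.

-- For \emph{even} $n$, Kassel and Tholozan \cite{KT} weakened the hypothesis. By their results, for a group of cohomological dimension $n$ it suffices that the gap tend to infinity, because the group then acts properly and cocompactly on $\SO(2,n)/\mathrm U(1,n/2)$. For odd $n$ they show that the corresponding homogeneous space has no compact quotient.

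-- There are local criteria for \eqref{eq.anosov}, valid in every semisimple Lie group: the local-to-global principle of Kapovich, Leeb and Porti \cite{KLP1}, and Davalo's nearly geodesic immersions \cite{Da}. They are quantitative. The first needs estimates on a sufficiently large scale, and the second a bound on a second fundamental form.

We show that neither growth nor any quantitative condition is needed. It is enough that the gap does not vanish at a single, arbitrary, time.

\begin{theo}\label{teo.main}
Let $M$ be a closed connected Riemannian $n$-manifold, $\Gamma=\pi_1(M)$, and $\rho:\Gamma\to\OO(2,n)$ a representation. Assume that there are a continuous equivariant map $f:\wt M\to X$ and a number $T>0$ such that
\[ \alpha\big(f(c(0)),f(c(T))\big)\neq0 \]
for every unit speed geodesic $c$ of $\wt M$. Then $\Gamma$ is Gromov hyperbolic, and $\rho$ is Anosov and quasi-Fuchsian.
\end{theo}

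By \eqref{eq.anosov}, an Anosov representation of a lattice satisfies this hypothesis for every $f$ and every large $T$. So the theorem contains M\'erigot's (see Remark~\ref{rk.cover} for sign conventions), and for lattices its hypothesis is also necessary, by \cite{BM}. The representation is not assumed discrete or faithful, and $M$ is not assumed aspherical. For hyperbolic surfaces the statement can also be deduced from the Milnor--Wood inequality and Goldman's theorem \cite{Go}.

Theorem~\ref{teo.main} comes from an estimate involving no group. Write $d_X=\log(\sigma_1\sigma_2)$.

\begin{theo}\label{teo.growth}
Let $N$ be a complete connected Riemannian $n$-manifold, $f:N\to X$ a continuous map, and $T,\delta,D>0$. Assume that $\alpha(f(c(0)),f(c(T)))\geq\delta$ for every unit speed geodesic $c$, and that $d_X(f(x),f(y))\leq D$ whenever $d(x,y)\leq T$. Then for all $a,b$ in $N$,
\begin{equation}\label{eq.growth}
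\alpha(f(a),f(b))\geq\frac{\delta}{T}\,d(a,b)-\delta-D .
\end{equation}
\end{theo}

The slope $\delta/T$ is optimal, and both theorems are false for $\OO(2,n+1)$ (Remarks~\ref{rk.optimal}). The method also removes the parity restriction from the result of Kassel and Tholozan, for groups of manifolds. Call $\rho$ \emph{divergent} if $(\sigma_1/\sigma_2)(\rho(\gamma))\to\infty$ as $\gamma$ leaves the finite subsets of $\Gamma$.

\begin{theo}\label{teo.div}
Let $\Gamma$ be the fundamental group of a closed aspherical smooth $n$-manifold.
\begin{enumerate}
\item Every divergent representation $\Gamma\to\OO(2,n)$ is Anosov and quasi-Fuchsian.
\item For $2\leq q<n$, every irreducible divergent representation $\Gamma\to\OO(q,n)$ is Anosov, and its limit set is an $(n-1)$-sphere whose points have representatives with pairwise negative products.
\end{enumerate}
\end{theo}

By \cite{DGK}, the representations in (2) are $\HH^{n,q-1}$-convex cocompact. We do not know whether irreducibility is needed in (2), nor whether Theorem~\ref{teo.main} holds in $\OO(q,n)$ for $3\leq q<n$. We also leave open whether, for a lattice and $n\geq3$, discreteness and faithfulness alone imply the quasi-Fuchsian property.

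The proof of Theorem~\ref{teo.growth} takes place in the space of photons. A photon defines a Busemann function on $X$. A Borsuk--Ulam argument shows that, from any point of $N$, an odd number of geodesics of length $T$ head towards this photon, and each of them lowers the Busemann function by at least $\delta$. Iterating from $a$ gives broken rays indexed by photons. The photons whose ray passes through $b$ form a non-trivial $(n-2)$-cycle, and the gap $\alpha(f(a),f(b))$ bounds the depth at which such a cycle can lie. The Borsuk--Ulam step is borrowed from Hopf \cite{Ho} (see also \cite{AKV}), who proved that a map from a closed Riemannian $n$-manifold to $\RR^n$ identifies the ends of a geodesic of any given length. Pushing chains into horoballs is a technique from the theory of $\Sigma$-invariants \cite{BG}.

\section{Preliminaries}

\subsection{Topological conventions}\label{sub.top}
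Unless otherwise stated, homology, cohomology and degrees are taken modulo $2$. For compact spaces we use \v Cech cohomology. We need two standard facts.
\begin{enumerate}
\item[(T1)] Let $p:I\to Q$ be a proper map of degree one between manifolds of the same dimension, with $Q$ connected. Then $H_*(p^{-1}(U))\to H_*(U)$ is onto for every open set $U\subset Q$. Poincar\'e duality provides a right inverse.
\item[(T2)] Let $W$ be a compact subset of a manifold. If one cohomology class vanishes on $W$ and another vanishes on the complement of $W$, then their cup product is zero. Indeed the first one vanishes on a neighborhood of $W$.
\end{enumerate}

\subsection{Timelike geodesics}
For $x\in X$ we regard $x$ and $x^\perp$ as Euclidean spaces, by means of $|\cdot|_x$. Any $y\in X$ is the graph of a linear map $v_y:x\to x^\perp$ of norm less than $1$. Write its singular values as $\tanh\lambda_1\geq\tanh\lambda_2\geq0$. There are orthonormal vectors $t_1,t_2\in x$ and $e_1,e_2\in x^\perp$ such that $y$ has the orthonormal basis
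\begin{equation}\label{eq.frame}
(\cosh\lambda_i)\,t_i+(\sinh\lambda_i)\,e_i,\qquad i=1,2 .
\end{equation}
Then $\sigma_i=e^{\lambda_i}$, so that
\[ \alpha(x,y)=\lambda_1-\lambda_2,\qquad d_X(x,y)=\lambda_1+\lambda_2 .\]
Both functions are continuous and symmetric. By the usual inequalities for singular values, they change by a bounded amount when $x$ and $y$ move by a bounded amount. When $\alpha(x,y)>0$, the isotropic line
\[ u(x,y)=\RR(t_1+e_1) \]
is well defined and depends continuously on $(x,y)$. We have $u(y,x)=\RR(t_1-e_1)$. In particular, \emph{the lines $u(x,y)$ and $u(y,x)$ are not orthogonal.}

\subsection{Photons}
A \emph{photon} is an isotropic plane of $\RR^{2,n}$. Let $P$ be the space of photons. Given $x\in X$, photons are the graphs of the linear isometric embeddings $A:x\to x^\perp$. Hence $P$ is the Stiefel manifold of orthonormal $2$-frames in $\RR^n$, of dimension
\[ m=2n-3 .\]
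For a unit vector $t\in x$, the map $A\mapsto At$ identifies $P$ with the unit tangent bundle of $\SS^{n-1}$. The fiber over $e$ is the $(n-2)$-sphere of photons containing $t+e$.

We write $P_0$ for a connected component of $P$, and $\omega$ for the generator of $H^m(P_0)$.

-- If $n\geq3$, then $P_0=P$ and $H^1(P;\ZZ)=0$. The Euler class of $\SS^{n-1}$ vanishes modulo $2$. Hence $H^{n-1}(\SS^{n-1})$ injects into $H^{n-1}(P)$, and $H^{n-2}(P)$ has a unique non-zero element $\kappa$, which is non-zero on every fiber.

-- If $n=2$, then $P$ consists of two circles, and every isotropic line lies in exactly one photon of $P_0$. We put $\kappa=1\in H^0(P_0)$.

For $\zeta\in P$ and $x\in X$, the orthogonal projection $\pi_x:\zeta\to x$ is an isomorphism. Define the \emph{Busemann cocycle}
\[ h_\zeta(x,y)=\log\big|\det(\pi_y\pi_x^{-1}:x\to y)\big| .\]
It is continuous and satisfies $h_\zeta(x,z)=h_\zeta(x,y)+h_\zeta(y,z)$. We equip $\Hom(x,x^\perp)$ with the scalar product $(v,A)=\operatorname{tr}(v^*A)$.

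\begin{lemma}\label{le.busemann}
Let $x,y$ be as in \eqref{eq.frame}, and let $\zeta$ be the graph of $A:x\to x^\perp$.
\begin{enumerate}
\item We have $\big|h_\zeta(x,y)-\log(\cosh\lambda_1-\sca{e_1}{At_1}\sinh\lambda_1)\big|\leq\lambda_2$. In particular $|h_\zeta(x,y)|\leq d_X(x,y)$.
\item If $\alpha(x,y)>0$ and $u(x,y)\subset\zeta$, then $h_\zeta(x,y)\leq-\alpha(x,y)$.
\item If $h_\zeta(x,y)<0$, then $(v_y,A)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the bases $(t_j)$ and \eqref{eq.frame}, the matrix of $\pi_y\pi_x^{-1}$ has entries $\delta_{ij}\cosh\lambda_i-\sca{e_i}{At_j}\sinh\lambda_i$. Its determinant never vanishes and equals $1$ for $y=x$, so it is positive.

If $\lambda_2=0$, this determinant is $\cosh\lambda_1-\sca{e_1}{At_1}\sinh\lambda_1$, which lies between $e^{-\lambda_1}$ and $e^{\lambda_1}$. In general, let $x'$ be the plane obtained by replacing $\lambda_2$ with $0$ in \eqref{eq.frame}. The pairs $(x,x')$ and $(x',y)$ have parameters $(\lambda_1,0)$ and $(\lambda_2,0)$, so the cocycle relation gives (1). Item (2) is the case $At_1=e_1$. Finally,
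\[ e^{h_\zeta(x,y)}=\cosh\lambda_1\cosh\lambda_2\,\big(1-(v_y,A)+\det(v_y^*A)\big), \]
and $|\det(v_y^*A)|\leq\tanh\lambda_1\tanh\lambda_2$. If $(v_y,A)\leq0$, the right-hand side is at least $\cosh(\lambda_1-\lambda_2)\geq1$. This proves (3).
\end{proof}

\subsection{Acausal spheres}
Fix $o\in X$. Every isotropic ray contains a unique vector $t+s$ with $t\in o$ and $s\in o^\perp$ of unit length. This identifies $\Ein_n$ with $(\SS^1\times\SS^{n-1})/\pm1$, and in terms of Euclidean products
\begin{equation}\label{eq.product}
\sca{t+s}{t'+s'}=s\cdot s'-t\cdot t' .
\end{equation}

\begin{lemma}\label{le.sphere}
Let $\Lambda\subset\Ein_n$ be a compact set which meets every photon, and whose distinct points are never orthogonal. Then $\Lambda$ is an acausal topological $(n-1)$-sphere, up to the sign of the scalar product if $n=2$.
\end{lemma}

\begin{proof}
Each photon $\zeta$ contains exactly one point $\ell(\zeta)$ of $\Lambda$. The map $\ell:P\to\Lambda$ is onto, and it is continuous since its graph is closed. If $n=2$, it maps $P_0$ bijectively to $\Lambda$, which is thus a circle. If $n\geq3$, its fibers are submanifolds of codimension $n-1\geq2$, so the complement of any finite subset of $\Lambda$ is connected.

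As in \cite{DGK}, consider the sign of $\sca{\xi_1}{\xi_2}\sca{\xi_2}{\xi_3}\sca{\xi_3}{\xi_1}$, where the $\xi_i$ represent three distinct points of $\Lambda$. It is well defined, symmetric and locally constant. By the previous paragraph it is a constant $\epsilon$. Represent one point of $\Lambda$ by a vector $\xi_0\in\SS^1\times\SS^{n-1}$, and each other point by the vector of $\SS^1\times\SS^{n-1}$ whose product with $\xi_0$ has sign $\epsilon$. We obtain a lift $\wt\Lambda$ in which all products of distinct points have sign $\epsilon$. This settles the case $n=2$.

Let $n\geq3$. The sign condition prevents a point of $-\wt\Lambda$ from being a limit of points of $\wt\Lambda$. So $\wt\Lambda$ is compact and homeomorphic to $\Lambda$. Write the corresponding lift of $\ell$ as $A\mapsto t(A)+At(A)$. The map $t:P\to\SS^1$ is homotopic to a constant $t_0$. Hence $A\mapsto At(A)$ is homotopic to $A\mapsto At_0$, which is non-zero on $H^{n-1}$. Therefore the projection $s:\wt\Lambda\to\SS^{n-1}$ is onto.

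If $\epsilon$ were positive, then by \eqref{eq.product} $s$ would be a Lipschitz function of $t\in\SS^1$ on $\wt\Lambda$, and it could not be onto. So $\epsilon$ is negative. By \eqref{eq.product} again, $s$ is injective on $\wt\Lambda$, hence a homeomorphism.
\end{proof}

\begin{remark}\label{rk.cover}
M\'erigot works in the double cover $\SS^1\times\SS^{n-1}$ of $\Ein_n$. An acausal sphere has exactly two acausal lifts $\pm\wt\Lambda$. A quasi-Fuchsian representation preserves each of them after multiplication by a character $\Gamma\to\{\pm\mathrm{Id}\}$. This character is trivial when the boundary map has a continuous equivariant lift to the double cover, as it does in \cite{Me}.
\end{remark}

\section{Half-spaces of photons}

Fix $o\in X$ and view $P$ as a subset of $\Hom(o,o^\perp)$. For $v\in\Hom(o,o^\perp)$ and $\eta>0$, put
\[ P_0(v,\eta)=\{A\in P_0\,;\,(v,A)\geq\eta\}. \]
By Lemma~\ref{le.busemann}(3), these half-spaces control the photons for which the Busemann cocycle is negative. Their topology detects the vanishing of the gap.

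\begin{lemma}\label{le.half}
\begin{enumerate}
\item The cohomology of $P_0(v,\eta)$ vanishes in degrees greater than $n-2$. In degree $n-2$ it is spanned by the restriction of $\kappa$.
\item If the two singular values of $v$ are equal, there is a component $P_0$ such that $\kappa$ vanishes on $P_0(v,\eta)$ for all $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose orthonormal vectors with $vt_i=\nu_ie_i$ and $\nu_1\geq\nu_2\geq0$. Put $A_i=At_i$, so that $(v,A)=\nu_1\,e_1\cdot A_1+\nu_2\,e_2\cdot A_2$. We deform $P_0(v,\eta)$ into the sphere $S=\{A_1=e_1\}$ in two steps. Neither step decreases $(v,A)$ or moves the points of $S$.

Let $A\in P_0(v,\eta)$, and let $e'$ be the orthogonal projection of $e_1$ to $A_2^\perp$. Then $e_1\cdot A_1=e'\cdot A_1$ and $|e_2\cdot A_2|\leq|e'|$, so that
\[ 0<(v,A)\leq\nu_1\,(e'\cdot A_1+|e'|). \]
Hence $e'\neq0$ and $A_1\neq-e'/|e'|$. Keeping $A_2$ fixed, move $A_1$ to $e'/|e'|$ along the shortest arc of the unit sphere of $A_2^\perp$.

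After this step, there are a unit vector $e\perp e_1$ and an angle $|\theta|<\pi/2$ with
\[ A_1=(\cos\theta)e_1-(\sin\theta)e,\qquad A_2=(\sin\theta)e_1+(\cos\theta)e . \]
We have $(v,A)=(\nu_1+\nu_2\,e_2\cdot e)\cos\theta$. The second step moves $\theta$ to $0$.

Thus $P_0(v,\eta)$ retracts by deformation onto the part lying in $P_0$ of the cap $\{e\,;\,\nu_1+\nu_2\,e_2\cdot e\geq\eta\}$ of the $(n-2)$-sphere $S$. This cap is empty, contractible, or equal to $S$, which proves (1). If $\nu_1=\nu_2$, the cap misses $e=-e_2$. Then (2) holds for the component containing the frame $(e_1,-e_2)$.
\end{proof}

\begin{lemma}\label{le.leray}
Let $\Sigma$ be a closed $(n-1)$-manifold, $v:\Sigma\to\Hom(o,o^\perp)$ a continuous map, $\eta>0$, and
\[ W=\{(y,A)\in\Sigma\times P_0\,;\,(v(y),A)\geq\eta\}. \]
There is a class $\varphi\in H^{n-1}(\Sigma)$ such that $1\times\omega$ and $\varphi\times\kappa$ have the same restriction to $W$.
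\end{lemma}

\begin{proof}
Consider the Leray spectral sequence $H^i(\Sigma;\mathcal R^j)\Rightarrow H^{i+j}(W)$ of the projection $W\to\Sigma$. Since $W$ is compact, the stalk of $\mathcal R^j$ at $y$ is $H^j(P_0(v(y),\eta))$. The terms vanish for $i>n-1$, and for $j>n-2$ by Lemma~\ref{le.half}. As $m=(n-1)+(n-2)$, we get
\[ H^m(W)=H^{n-1}(\Sigma;\mathcal R^{n-2}). \]
By Lemma~\ref{le.half}, restriction maps the constant sheaf $H^{n-2}(P_0)$ onto $\mathcal R^{n-2}$. The functor $H^{n-1}(\Sigma;\cdot)$ is right exact, because $\dim\Sigma=n-1$. Comparing with the spectral sequence of $\Sigma\times P_0\to\Sigma$, we see that every class of $H^m(W)$ is the restriction of some $\varphi\times\kappa$.
\end{proof}

\section{A gap at one time grows linearly}

In this section $N$ is a complete connected Riemannian $n$-manifold.

\subsection{Symmetric families of paths}
We use only the following properties of the geodesics of length $T$.

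\begin{defi}
A \emph{symmetric family} of size $T$ consists of a connected smooth $(2n-1)$-manifold $B$ without boundary, a smooth free involution $\iota$ of $B$, and a homotopy $c_\tau:B\to N$, $\tau\in[0,1]$, such that:
\begin{enumerate}
\item $c_\tau\circ\iota=c_{1-\tau}$, and each path $\tau\mapsto c_\tau(\beta)$ has diameter at most $T$;
\item $c_{1/2}$ is smooth and proper, and has a regular fiber $F$ such that $w^{n-1}[F/\iota]=1$, where $w$ is the class in $H^1$ of the double cover $F\to F/\iota$.
\end{enumerate}
\end{defi}

The \emph{geodesic family} is the unit tangent bundle $B=\mathrm T^1N$, with $\iota\beta=-\beta$ and $c_\tau(\beta)=\exp((\tau-\frac12)T\beta)$. Here $F/\iota=\RR\PP^{n-1}$. For any symmetric family the homotopy $c_\tau$ is proper, since $N$ is complete.

\begin{lemma}\label{le.odd}
Let $B$ be a symmetric family, and $s:B\to\SS^{k-1}$ a continuous map with $s(\iota\beta)\neq s(\beta)$ for all $\beta$. Then $k\geq n$. If $k=n$, all the maps $(c_\tau,s):B\to N\times\SS^{n-1}$ have degree one.
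\end{lemma}

\begin{proof}
Normalizing $s-r\,s\circ\iota$ for $r\in[0,1]$ gives a homotopy from $s$ to a map $s'$ with $s'\circ\iota=-s'$. The induced map $F/\iota\to\RR\PP^{k-1}$ pulls the generator of $H^1$ back to $w$. Hence $k\geq n$, and if $k=n$ the restriction $s'|_F$ has degree one. Since $c_{1/2}$ is a trivial fibration near its regular value, $(c_{1/2},s')$ has degree one. It is properly homotopic to $(c_\tau,s)$.
\end{proof}

\subsection{Moving towards a photon}

\begin{defi}
A symmetric family of size $T$ is \emph{adapted} to a continuous map $f:N\to X$, with constants $\delta,D>0$, if:
\begin{enumerate}
\item $\alpha(f(c_0(\beta)),f(c_1(\beta)))\geq\delta$ for all $\beta\in B$;
\item $d_X(f(x),f(y))\leq D$ whenever $d(x,y)\leq T$;
\item when $n\geq3$, the map $u:B\to\Ein_n$ given by $u(\beta)=u(f(c_0(\beta)),f(c_1(\beta)))$ is trivial on fundamental groups.
\end{enumerate}
\end{defi}

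Given an adapted family and a component $P_0$, consider
\[ I=\{(\beta,\zeta)\in B\times P_0\,;\,u(\beta)\subset\zeta\}. \]
This is a bundle over $B$, whose fiber is $\SS^{n-2}$ if $n\geq3$ and a point if $n=2$. So $I$ is a topological manifold of dimension $3n-3$, which is also the dimension of $N\times P_0$. Define a proper homotopy
\[ p_\tau:I\to N\times P_0,\qquad p_\tau(\beta,\zeta)=(c_\tau(\beta),\zeta). \]
By Lemma~\ref{le.busemann}(2),
\begin{equation}\label{eq.push}
h_\zeta\big(f(c_0(\beta)),f(c_1(\beta))\big)\leq-\delta\qquad\text{for all }(\beta,\zeta)\in I .
\end{equation}

\begin{lemma}\label{le.degree}
The maps $p_\tau$ have degree one.
\end{lemma}

\begin{proof}
Recall that $u(\beta)$ and $u(\iota\beta)$ are not orthogonal. Assume first $n=2$, and let $s(\beta)$ be the photon of the circle $P_0$ containing $u(\beta)$. Then $s(\iota\beta)\neq s(\beta)$ and $p_\tau=(c_\tau,s)$, so Lemma~\ref{le.odd} applies.

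Assume $n\geq3$. Lift $u$ to a map $(\theta,s)$ into the universal cover $\RR\times\SS^{n-1}$ of $\Ein_n$. By \eqref{eq.product}, the function
\[ s(\beta)\cdot s(\iota\beta)-\cos\big(\theta(\beta)-\theta(\iota\beta)\big) \]
never vanishes. The function $\theta-\theta\circ\iota$ is odd and $B$ is connected, so it has a zero. At that point the displayed function is at most $0$. It is therefore negative everywhere, and $s(\iota\beta)\neq s(\beta)$. By Lemma~\ref{le.odd}, $(c_\tau,s)$ has degree one.

The bundle $I$ is a pull-back by $u$, so a homotopy of $u$ does not change the degree of $p_\tau$. We may thus assume that $\theta$ is constant, that is, $u(\beta)=\RR(t_0+s(\beta))$. Then $I=\{(\beta,A)\,;\,At_0=s(\beta)\}$. So $p_\tau$ is the pull-back of $(c_\tau,s)$ along the fiber bundle $N\times P\to N\times\SS^{n-1}$, and it has the same degree.
\end{proof}

\subsection{The estimate}

\begin{prop}\label{pro.growth}
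If $f:N\to X$ admits an adapted symmetric family of size $T$, with constants $\delta,D$, then \eqref{eq.growth} holds.
\end{prop}

\begin{proof}
Fix $a\in N$, $\eps>0$ and a component $P_0$. Put $o=f(a)$ and $h(y,\zeta)=h_\zeta(o,f(y))$.

\smallskip
\emph{Step 1: broken rays.} For $k\geq0$, consider the open subsets of $N\times P_0$
\begin{align*}
U_k&=\{(y,\zeta)\,;\,d(a,y)<kT+\eps,\ \ h(y,\zeta)<-k\delta+\eps\},\\
V_k&=\{(y,\zeta)\,;\,d(a,y)<(k+1)T+\eps,\ \ h(y,\zeta)<-k\delta+D+\eps\}.
\end{align*}
We have $U_k\subset V_k$. By Lemma~\ref{le.busemann}(1), each $p_\tau$ maps $p_0^{-1}(U_k)$ into $V_k$. By \eqref{eq.push}, $p_1$ maps it into $U_{k+1}$.

Let $z_0$ be a fundamental cycle of $\{a\}\times P_0\subset U_0$. Suppose that an $m$-cycle $z_k$ in $U_k$ is given. By Lemma~\ref{le.degree} and (T1), there is a cycle $z'$ in $p_0^{-1}(U_k)$ such that $p_0(z')$ is homologous to $z_k$ in $U_k$. Put $z_{k+1}=p_1(z')$, a cycle in $U_{k+1}$. Together with the homotopy $p_\tau$, this homology gives a finite singular chain $Z_k$ in $V_k$ with $\partial Z_k=z_k+z_{k+1}$.

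A compact set meets only finitely many $V_k$, since $h$ is bounded on it. So $Z=\sum_kZ_k$ is a locally finite $(m+1)$-chain with boundary $z_0$. Its support $|Z|$, the union of the supports of the $Z_k$, is closed. By Poincar\'e duality, $Z$ defines a class
\[ \psi\in H^{n-1}\big((N\setminus\{a\})\times P_0\big). \]
This class vanishes on the complement of $|Z|$, and its coboundary is the Thom class of $\{a\}\times P_0$ in $N\times P_0$. Since $N\setminus\{a\}$ is connected, the restriction of $\psi$ to $\{y\}\times P_0$ is a class $\psi_0\in H^{n-1}(P_0)$ which does not depend on $y\neq a$.

\smallskip
\emph{Step 2: $\psi_0\smile\kappa\neq0$.} Choose a compact smooth domain $K\subset N$ whose interior contains $a$ and the projections of the finitely many $Z_k$ with $k\delta<D+\eps$. Let $\Sigma=\partial K$. The Thom class takes the value $1$ on $K\times\{\zeta\}$, so
\[ \psi[\Sigma\times\{\zeta\}]=1 .\]
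On the compact set $|Z|\cap(\Sigma\times P_0)$ we have $h<0$. By Lemma~\ref{le.busemann}(3), this set is contained, for some $\eta>0$, in
\[ W=\{(y,A)\in\Sigma\times P_0\,;\,(v_{f(y)},A)\geq\eta\}. \]
So the restriction of $\psi$ to $\Sigma\times P_0$ vanishes on the complement of $W$. Let $\varphi$ be given by Lemma~\ref{le.leray}. By (T2),
\[ \big(\psi\smile(\varphi\times\kappa)\big)[\Sigma\times P_0]
=\big(\psi\smile(1\times\omega)\big)[\Sigma\times P_0]=\psi[\Sigma\times\{\zeta\}]=1 .\]
The left-hand side equals $\varphi[\Sigma]\cdot(\psi_0\smile\kappa)[P_0]$, which proves the claim.

\smallskip
\emph{Step 3: conclusion.} Let $b\neq a$, and put
\[ R=\frac\delta T\,(d(a,b)-\eps)-\delta-D-\eps .\]
If $(b,\zeta)\in V_k$, then $k>(d(a,b)-\eps)/T-1$, hence $h(b,\zeta)<-R$. This inequality therefore holds on the compact set $E=\{\zeta\in P_0\,;\,(b,\zeta)\in|Z|\}$.

Assume that $\alpha(o,f(b))\leq R$. Write $f(b)$ as in \eqref{eq.frame} with $x=o$, and let $x'$ be the plane obtained by replacing $\lambda_1$ with $\lambda_2$. The two singular values of $v_{x'}$ are equal, and $d_X(f(b),x')=\alpha(o,f(b))$. The plane $x'$ does not depend on $P_0$, so we may take for $P_0$ the component which Lemma~\ref{le.half}(2) associates with $v_{x'}$. For $\zeta\in E$,
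\[ h_\zeta(o,x')\leq h(b,\zeta)+\alpha(o,f(b))<0 .\]
By Lemma~\ref{le.busemann}(3), $E\subset P_0(v_{x'},\eta)$ for some $\eta>0$. Hence $\kappa$ vanishes on $E$, while $\psi_0$ vanishes on the complement of $E$. By (T2) this contradicts Step~2.

Thus $\alpha(o,f(b))>R$, and we let $\eps$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo.growth}]
Passing to the universal cover preserves the hypotheses and does not decrease distances. So we may assume that $N$ is simply connected. Then $\mathrm T^1N$ is simply connected if $n\geq3$. Hence the geodesic family is adapted to $f$, and Proposition~\ref{pro.growth} applies.
\end{proof}

\section{Representations with a gap are quasi-Fuchsian}

\subsection{Anosov representations}
We use the following theorem of Kapovich, Leeb and Porti \cite[Theorems 1.4 and 1.5]{KLP2}; see also \cite{BPS}. It holds in $\OO(q,n)$ for every $q$. The line $u(o,go)$ is the direction of the longest axis of the image by $g$ of the unit ball of $|\cdot|_o$.

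\begin{theo}\label{teo.klp}
Let $\rho$ be a representation of a finitely generated group $\Gamma$ such that $\alpha(o,\rho(\gamma)o)\geq c|\gamma|-C$ for some $c,C>0$, where $|\gamma|$ is the word length. Then $\Gamma$ is Gromov hyperbolic and $\rho$ is Anosov. Its continuous equivariant boundary map $\xi$ sends distinct points of $\partial\Gamma$ to non-orthogonal isotropic lines, and $u(o,\rho(\gamma_k)o)\to\xi(z)$ whenever $\gamma_k\to z\in\partial\Gamma$.
\end{theo}

\begin{prop}\label{pro.qf}
Let $M$ be a closed connected Riemannian $n$-manifold, $\Gamma=\pi_1(M)$, and $\rho:\Gamma\to\OO(2,n)$. If a continuous equivariant map $f:\wt M\to X$ admits an adapted symmetric family, then $\Gamma$ is Gromov hyperbolic, and $\rho$ is Anosov and quasi-Fuchsian.
\end{prop}

\begin{proof}
Let $a\in\wt M$ and $o=f(a)$. Proposition~\ref{pro.growth} with $b=\gamma a$ and the \v Svarc--Milnor lemma give the hypothesis of Theorem~\ref{teo.klp}. In particular $\rho$ has finite kernel and discrete image. By Lemma~\ref{le.sphere}, it remains to see that the invariant set $\Lambda=\xi(\partial\Gamma)$ meets every photon $\zeta$.

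Take for $P_0$ the component of $\zeta$. The map $p_0$ has degree one, so it is onto. By \eqref{eq.push} and induction, there are points $y_k$ with $h_\zeta(o,f(y_k))\leq-k\delta$. Choose $\gamma_k$ with $d(\gamma_ka,y_k)$ bounded. Then $h_\zeta(o,\rho(\gamma_k)o)\to-\infty$. Hence $|\gamma_k|\to\infty$, and the gap $\alpha_k$ of the pair $(o,\rho(\gamma_k)o)$ tends to infinity. Let $\zeta$ be the graph of $A:o\to o^\perp$. With the notation \eqref{eq.frame} for this pair, Lemma~\ref{le.busemann}(1) gives
\[ \exp h_\zeta(o,\rho(\gamma_k)o)\geq\tfrac12\,e^{\alpha_k}\big(1-\sca{e_1}{At_1}\big). \]
So $e_1-At_1\to0$. Any accumulation point of the lines $u(o,\rho(\gamma_k)o)=\RR(t_1+e_1)$ lies therefore in $\zeta$, and it belongs to $\Lambda$ by Theorem~\ref{teo.klp}.
\end{proof}

\subsection{One time suffices}

\begin{proof}[Proof of Theorem~\ref{teo.main}]
The gap at time $T$ is a positive continuous function on the compact manifold $\mathrm T^1M$, so it is bounded below by some $\delta>0$. The bound $D$ exists by cocompactness, and $\mathrm T^1\wt M$ is simply connected if $n\geq3$. Hence the geodesic family is adapted to $f$, and Proposition~\ref{pro.qf} applies.
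\end{proof}

Letting $T$ tend to $0$ gives a criterion of first order. Recall that $\mathrm T_xX=\Hom(x,x^\perp)$.

\begin{coro}
Let $M$ be a closed connected Riemannian $n$-manifold, $\rho:\pi_1(M)\to\OO(2,n)$, and $f:\wt M\to X$ an equivariant $C^1$ map. Assume that the two singular values of $df(\beta)$ are distinct for every unit vector $\beta$, and let $\delta_0$ be their minimal difference. Then $\rho$ is quasi-Fuchsian, and $\alpha(f(a),f(b))\geq\delta_0\,d(a,b)$ for all $a,b$.
\end{coro}

\begin{proof}
The plane $f(c(T))$ is the graph over $f(c(0))$ of $T\,df(\dot c(0))+o(T)$, uniformly in the unit speed geodesic $c$. So Theorems~\ref{teo.main} and~\ref{teo.growth} apply for small $T$, with $\delta=\delta_0T+o(T)$ and $D=O(T)$. Let $T$ tend to $0$ in \eqref{eq.growth}.
\end{proof}

\begin{remarks}\label{rk.optimal}
(1) For the Fuchsian representation, let $V$ be the fixed timelike vector, and send $y\in\HH^n\subset V^\perp$ to the plane spanned by $y$ and $V$. Then $\alpha(f(a),f(b))=d(a,b)$, so the slope $\delta/T$ cannot be improved. More generally, let $f:\HH^n\to X$ be equivariant under a cocompact lattice, and let $\delta(T)$ be the minimal gap at distance $T$. Theorem~\ref{teo.growth} gives the exact rate in \eqref{eq.anosov}:
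\[ \lim_{t\to\infty}\frac{\delta(t)}t=\sup_{T>0}\frac{\delta(T)}T .\]

(2) The equality of dimensions is essential. Embed a closed $n$-manifold with infinite fundamental group in $\HH^{n+1}$, for instance a torus, or a hyperbolic surface if $n=2$. Compose with the map of (1) in dimension $n+1$. The gap at any small time is positive, although the representation into $\OO(2,n+1)$ is trivial.
\end{remarks}

\section{Divergent representations are quasi-Fuchsian}

\subsection{Aspherical manifolds}
Let $M$ be a closed aspherical Riemannian $n$-manifold, $N=\wt M$ and $\Gamma=\pi_1(M)$. A long geodesic of $N$ may have nearby ends, so we need other symmetric families. Let $\iota$ exchange the factors of $N\times N$. Choose a smooth function $d'$ on $N\times N$, invariant under $\Gamma$ and $\iota$, with $|d'-d|\leq1$. For a regular value $R>1$, put $\Delta_R=\{d'\leq R\}$ and $\Omega_R=\{d'>R\}$.

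\begin{lemma}\label{le.aspherical}
\begin{enumerate}
\item For every $R$ there is a symmetric family with $B\subset\Omega_R$, whose involution is $\iota$ and for which $c_0(x,y)=x$, $c_1(x,y)=y$.
\item If $n\geq3$, then for every $R$ there is $R'>R$ such that the restriction from $\Omega_R$ to $\Omega_{R'}$ vanishes on reduced cohomology in degrees $0$ and $1$, with coefficients in $\ZZ$ or $\ZZ/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is torsion free, $\Gamma\times\langle\iota\rangle$ acts freely and properly on the complement of the diagonal. Since $N$ is contractible, the geodesic midpoint map near the diagonal extends to a smooth map $\mu:N\times N\to N$ which is $\Gamma$-equivariant and $\iota$-invariant. For the same reason there is a $\Gamma$-equivariant homotopy $c_\tau$, $0\leq\tau\leq\frac12$, from the first projection to $\mu$. Extend it by $c_\tau=c_{1-\tau}\circ\iota$. As $\Gamma\backslash\Delta_R$ is compact, the resulting paths have bounded diameter on $\Delta_R$, and $\mu$ is proper on $\Delta_R$.

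(1) Take a regular value $R'>R$ and put $B'=\partial\Delta_{R'}$. Let $a$ be a regular value of both $\mu$ and $\mu|_{B'}$. Then $\mu^{-1}(a)\cap\Delta_{R'}$ is a compact $n$-manifold with boundary $F'=\mu^{-1}(a)\cap B'$. The only fixed point of $\iota$ in it is $(a,a)$, near which $\iota$ is conjugate to $-\mathrm{Id}$. Removing a small ball gives a cobordism of double covers between $F'/\iota$ and $\RR\PP^{n-1}$. Hence $w^{n-1}[F'/\iota]=1$. Choose a component of $B'/\iota$ which contributes $1$ to this number. The class $w$ is non-zero on it, so its preimage $B$ is connected. This is the required family.

(2) The homotopy $(x,y)\mapsto(x,c_\tau(x,y))$ properly deforms $\Delta_R$ into the diagonal, inside some $\Delta_{R'}$. So the inclusion $\Delta_R\subset\Delta_{R'}$ is zero on locally finite homology in degrees greater than $n$. By duality in the contractible manifold $N\times N$, we have natural isomorphisms $\wt H^j(\Omega_R)\simeq H^{\mathrm{lf}}_{2n-j-1}(\Delta_R)$. Finally, $2n-j-1>n$ for $j\leq1$.
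\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo.div}(1)]
Let $f:N\to X$ be continuous and equivariant. By divergence and cocompactness, $\alpha(f(x),f(y))\geq1$ on some $\Omega_R$. If $n\geq3$, then $\pi_1(\Ein_n)=\ZZ$. By Lemma~\ref{le.aspherical}(2) we may then increase $R$ so that the map $u(f(x),f(y))$ is trivial on all loops of $\Omega_R$. The family of Lemma~\ref{le.aspherical}(1) is thus adapted to $f$, and Proposition~\ref{pro.qf} applies.
\end{proof}

\subsection{Higher signature}
Let now $2\leq q<n$, let $X$ be the space of negative definite $q$-planes of $\RR^{q,n}$, and let $\rho:\Gamma\to\OO(q,n)$ be irreducible and divergent. The gap and the lines $u(x,y)$ are defined as before, and $u(x,y)$ is still not orthogonal to $u(y,x)$. The analogue of Lemma~\ref{le.busemann}(2) fails for $q\geq3$, and convexity takes its place. A matrix is \emph{proximal} if it has a unique eigenvalue of maximal modulus, and this eigenvalue is simple.

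\begin{theo}[Benoist {\cite[Proposition 1.1]{Be}}]\label{teo.benoist}
Assume that an irreducible subgroup of $\mathrm{GL}(k,\RR)$ contains proximal elements, and that all of them have a positive leading eigenvalue. Then it preserves a non-empty open convex cone whose closure contains no line.
\end{theo}

Fix a continuous equivariant map $f:N\to X$, a point $a\in N$, and $o=f(a)$. For $x,y\in N$ we abbreviate $\alpha(f(x),f(y))$ and $u(f(x),f(y))$ to $\alpha(x,y)$ and $u(x,y)$. An isotropic vector is \emph{normalized at} $y$ if it is of the form $t+s$, with unit vectors $t\in f(y)$ and $s\in f(y)^\perp$. We use two standard estimates on singular values \cite[Appendix A]{BPS}.
\begin{enumerate}
\item[(a)] Moving $x$ and $y$ by a bounded amount changes $\alpha(x,y)$ by a bounded amount. It changes $u(x,y)$ by an angle, measured with $|\cdot|_{f(x)}$, which tends to $0$ as $\alpha(x,y)\to\infty$.
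\item[(b)] If vectors spanning $u(y,x)$ and $u(y,z)$, normalized at $y$, have a product of absolute value at least $\eta>0$, then $\alpha(x,z)\geq\alpha(x,y)+\alpha(y,z)-C(\eta)$.
\end{enumerate}
By divergence and (a), $\alpha(x,y)\to\infty$ as $d(x,y)\to\infty$.

\begin{proof}[Proof of Theorem~\ref{teo.div}(2)]
\emph{Step 1: lifting $u$.} By Lemma~\ref{le.aspherical}(2) in degree $1$, for large $R$ the map $u$ lifts on $\Omega_R$ to a continuous map $\tilde u$ into the space $\SS^{q-1}\times\SS^{n-1}$ of isotropic rays. By the same lemma in degree $0$, one component $\Omega$ of $\Omega_R$ contains all sufficiently distant pairs. It is invariant under $\Gamma$ and $\iota$. On $\Omega$ the lift is unique up to sign. After multiplying $\rho$ by a character $\Gamma\to\{\pm\mathrm{Id}\}$, we may therefore assume that $\tilde u$ is equivariant on $\Omega$. By continuity along paths, (a) holds for $\tilde u$ as well.

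Write $\tilde u=t+s$, normalized at $a$. The sign of $\sca{\tilde u}{\tilde u\circ\iota}$ is constant on $\Omega$. If it were positive, $t$ and $t\circ\iota$ would differ everywhere, by \eqref{eq.product}. As $q<n$, this is excluded by Lemmas~\ref{le.aspherical}(1) and~\ref{le.odd}. So the sign is negative, and $s$ and $s\circ\iota$ differ everywhere. Hence the maps $(c_\tau,s)$ have degree one for every family $B\subset\Omega$ given by Lemma~\ref{le.aspherical}(1).

Let $\wt\Lambda$ be the set of accumulation points of $\tilde u(a,y)$ as $y\to\infty$. It is compact, invariant by (a), and connected because $N$ has one end. Since the maps $(c_0,s)$ are onto, $\wt\Lambda$ projects onto $\SS^{n-1}$.

\smallskip
\emph{Step 2: $\wt\Lambda$ is disjoint from $-\wt\Lambda$.} By divergence, every limit of matrices $\rho(\gamma_k)/\|\rho(\gamma_k)\|$ with $|\gamma_k|\to\infty$ has rank one. The images of these limits are the lines spanned by the points of $\wt\Lambda$. Let $\pi$ be such a limit. By irreducibility, some $\rho(\gamma)\pi$ has non-zero trace, and then $\rho(\gamma\gamma_k)$ is proximal for large $k$.

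Let $\rho(g)$ be any proximal element. The lines $u(a,g^ja)$ converge to its attracting line. By (a), the rays $\tilde u(a,g^ja)$ converge, and $\rho(g)\tilde u(a,g^ja)=\tilde u(ga,g^{j+1}a)$ has the same limit. So the leading eigenvalue of $\rho(g)$ is positive.

Let $\mathcal C$ be the closure of the invariant cone given by Theorem~\ref{teo.benoist}. Each limit $\pi$ maps $\mathcal C$ into itself, so $\wt\Lambda\subset\mathcal C\cup-\mathcal C$. Being connected, $\wt\Lambda$ lies in only one of these two cones, which proves the claim. The same argument applies to the cone dual to $\mathcal C$ for the scalar product. So the products of points of $\wt\Lambda$ are all non-positive or all non-negative.

\smallskip
\emph{Step 3: linear growth.} By (a) and cocompactness, the angle between $\tilde u(y,x)$ and $\wt\Lambda$, measured with $|\cdot|_{f(y)}$, tends to $0$ uniformly as $d(x,y)\to\infty$. By Step~2 there is thus $\eta>0$ with the following property. If $x$ and $z$ are far enough from $y$, and $\tilde u(y,x)=t+s$, $\tilde u(y,z)=t'+s'$ are normalized at $y$, then $|t+t'|^2+|s+s'|^2\geq2\eta$. Say that $x$ and $z$ are \emph{opposite at} $y$ if $s'=-s$. In that case the product of the two vectors is $-\frac12|t+t'|^2\leq-\eta$, and (b) applies.

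Let $C_1$ bound the change of $\alpha$ when one point moves by at most $1$. Choose a family $B\subset\Omega$, of size $T$, whose pairs are far enough apart for the property above, and on which $\alpha\geq C(\eta)+C_1+1$. We claim that, if $d(a,b)$ is large enough, there is $(y,b')\in B$ with $d(b,b')<1$ such that $a$ and $b'$ are opposite at $y$.

Apply (T1) to $(c_1,s)$. It gives an $(n-1)$-cycle in $B$, made of pairs $(y,b')$ with $d(b,b')<1$, on which the $\SS^{n-1}$-component of $\tilde u(y,b')$ has degree one. The points $y$ lie in the ball of radius $T+1$ about $b$. This ball is contractible inside a concentric ball whose radius does not depend on $b$. So the $\SS^{n-1}$-component of $\tilde u(y,a)$ has degree zero on the cycle when $d(a,b)$ is large. Since $X$ is contractible, the bundle of the spaces $x^\perp$ over $X$ is trivial, and these degrees are unchanged if we normalize at $y$ instead of $a$. Two maps to a sphere which are nowhere antipodal are homotopic. The claim follows.

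For this $y$, estimate (b) gives $\alpha(a,y)\leq\alpha(a,b)-1$, and $d(b,y)\leq T+1$. Since $\alpha\geq0$, after at most $\alpha(a,b)$ such moves we reach a fixed ball about $a$. Hence
\[ d(a,b)\leq(T+1)\,\alpha(a,b)+C \]
for some constant $C$. By Theorem~\ref{teo.klp}, $\rho$ is Anosov.

\smallskip
\emph{Step 4: the limit set.} By Step~2 and Theorem~\ref{teo.klp}, $\wt\Lambda$ projects homeomorphically onto the limit set, and the products of distinct points of $\wt\Lambda$ are non-zero and of constant sign. If they were positive, then on $\wt\Lambda$ the component $s$ would be a Lipschitz function of $t\in\SS^{q-1}$, and it could not cover $\SS^{n-1}$. So they are negative, and $s:\wt\Lambda\to\SS^{n-1}$ is a homeomorphism.
\end{proof}

\end{document}
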